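# The number of gaussoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boege and Kahle proved that the logarithm of the number of $n$-gaussoids is $\Omega(n2^n)$ and $O(n^22^n)$. We show that the number of $n$-gaussoids is
$$\Big(\big(e^{-7/2}+o(1)\big)\,n\Big)^{n2^{n-3}}.$$
For semigaussoids the same formula holds with $e^{-3}$ in place of $e^{-7/2}$. In almost every gaussoid, viewed as a set of squares of the $n$-cube, the isolated squares cover almost all edges of the cube.

## 1. Introduction

### Definitions

Gaussoids were introduced by Lněnička and Matúš [LM] as a combinatorial model of conditional independence among Gaussian random variables. We use the equivalent geometric definition of Boege and Kahle [BK].

Let $n\ge3$ and put
$$M=n2^{n-3}.$$
The cube $Q_n$ has $4M$ edges and $(n-1)M$ two-dimensional faces, called *squares*. Two distinct squares *touch* if they share an edge. They are *opposite* if they are opposite faces of a 3-face. A *belt* consists of the four squares of a 3-face that remain when an opposite pair is removed. Two touching squares lie in a unique belt.

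A set $G$ of squares is a *gaussoid* if it satisfies both of the following conditions.

1. If $G$ contains two touching squares, then it contains their belt.
2. If $G$ contains two opposite squares, then it contains a belt through them.

A set satisfying condition 1 is a *semigaussoid* [DX]. Condition 1 is equivalent to the axioms (G1)–(G3) in [BK].

A *packing* is a set of squares no two of which touch. A packing is *sparse* if no two of its squares are opposite. Packings are semigaussoids. Sparse packings are gaussoids, and they form the class called ELU in [BK]. A square of $G$ is *isolated* if it touches no other square of $G$. The isolated squares form a packing, and every packing has at most $M$ squares.

### Previous results

Let $g_n$ be the number of gaussoids in $Q_n$. The values $g_3=11$, $g_4=679$ and $g_5=60\,212\,776$ are known [LM, BDKS]. The best general bounds that I know of are those of the main theorem of [BK]. In our notation it states that for $n\ge5$,
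$$\frac{M}{24}\le\log_2 g_n\le\frac{17}{18}(n-1)M .$$
The two sides differ by a factor of order $n$.

### New results

We determine the order of $\ln g_n$, its leading constant and its second-order term.

**Theorem 1.** As $n\to\infty$,
$$\ln g_n=n2^{n-3}\Big(\ln n-\frac72+O(n^{-1/40})\Big).$$
The same formula holds for the number of sparse packings. It therefore holds for each of the four fast-growing classes ELU, ELUB, ELUF and ELUBF of [BK].

**Theorem 2.** The number $g'_n$ of semigaussoids in $Q_n$ satisfies
$$\ln g'_n=n2^{n-3}\big(\ln n-3+O(n^{-1/40})\big).$$
Moreover, $g_n\le g'_n\le n^{n2^{n-3}}$ for every $n\ge3$.

**Theorem 3.** There is a constant $C$ such that, for large $n$, all but a fraction $\exp(-n^{-1/40}M)$ of the gaussoids in $Q_n$ have at least $(1-Cn^{-1/40})M$ isolated squares. The same holds for semigaussoids.

The exponent $1/40$ has not been optimized.

### Method and related work

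Section 2 shows that the non-isolated part of a semigaussoid has a short description. This reduces the upper bounds to counting packings, which is done in Sections 3 and 4. Section 5 proves the lower bounds, and Section 6 combines the pieces.

Our starting observation is that a semigaussoid determines $n$ partitions of $Q_{n-1}$ into subcubes. Such partitions were counted by Alon, Balogh and Potapov [ABP], and to second order by Guo, Kuang and Wang [GKW]. Encoding large pieces separately from small ones is a strategy used in those papers and in the enumeration of linear spaces by Kwan, Sah and Sawhney [KSS].

We count packings by the random-order entropy method of Radhakrishnan [Ra] and Linial and Luria [LL]. Here a whole parallel class of squares is exposed at each step, and its entropy is bounded by a hard-core partition function. Our estimate for that function uses an approximate belief-propagation equation and a square-root potential. These ideas come from the literature on the hard-core model; see in particular [EHŠVY], and [JPPS] for related recent results.

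The lower bound is a Rödl nibble [Rö] with equalizing coin flips. Sparse packings are conflict-free matchings in the sense of Glock, Joos, Kim, Kühn and Lichev [GJKKL], who prove a general lower bound on the number of such matchings. Their setting requires the number of vertices to be subexponential in the degree. This fails here, so we give a direct proof.

### Notation and tools

The *class* of a square is its pair of directions. For a face $F$, let $F^k$ be its image under flipping coordinate $k$. If $f$ is an edge of direction $i$ and $j\ne i$, then $[f,j]$ is the square containing $f$ and $f^j$.

The squares opposite to a square $s$ of class $a$ are the $s^k$ with $k\notin a$, and they are pairwise vertex-disjoint. Under the relation "opposite", the squares of one class form a copy of the graph $Q_{n-2}$. This graph is bipartite, and any two of its vertices have at most two common neighbours.

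Implicit constants are absolute. Entropy $\mathbb H$ is taken with natural logarithms. We use the following standard inequalities.

* **Gibbs.** If $Y$ takes values in a finite set with positive weights $w$, then $\mathbb H(Y)+\mathbb E\ln w(Y)\le\ln\sum_y w(y)$.
* **Efron–Stein.** Let $\Phi$ be a function of independent $\{0,1\}$-valued variables $\xi_i$. If changing $\xi_i$ changes $\Phi$ by at most $c_i$, then $\operatorname{Var}\Phi\le\sum_i c_i^2\operatorname{Var}\xi_i$.
* **Shearer** [CGFS]. If each coordinate of a discrete random vector $Y$ lies in two of the index sets $J_1,\dots,J_n$, then $2\mathbb H(Y)\le\sum_i\mathbb H(Y_{J_i})$.

## 2. Blocks and generators

Intersections of semigaussoids are semigaussoids. So every set $T$ of squares lies in a smallest semigaussoid $\langle T\rangle$, which we say $T$ *generates*.

Let $G$ be a semigaussoid. For an edge $f$, put $D(f)=\{j:[f,j]\in G\}$.

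**Lemma 4.** If $j\in D(f)$, then $D(f^j)=D(f)$.

*Proof.* We have $j\in D(f^j)$ because $[f^j,j]=[f,j]$. If $k\in D(f)\setminus\{j\}$, then $[f,j]$ and $[f,k]$ touch, and their belt contains $[f^j,k]$. Thus $D(f)\subseteq D(f^j)$. The reverse inclusion follows by symmetry. ∎

The *block* of $f$ is the set of edges obtained from $f$ by flipping any subset of the coordinates in $D(f)$. Its *dimension* is $|D(f)|$. A square of $G$ is *incident* with a block if it contains an edge of that block. Lemma 4 has the following consequences.

* The blocks partition the edges of $Q_n$.
* Each square of $G$ is incident with exactly two blocks, one for each of its directions.
* A block of dimension $d$ has $2^d$ edges. It is incident with $d2^{d-1}$ squares, each of which contains two of its edges.
* The squares of $G$ through one edge of a block generate all the squares incident with that block. To see this, apply Lemma 4 to the semigaussoid that they generate.

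**Proposition 5.** For all $n\ge3$ we have $g'_n\le n^M$.

*Proof.* Identify the edges of direction $i$ with the vertices of $Q_{n-1}$. The blocks of direction $i$ then form a partition of $Q_{n-1}$ into subcubes. This partition determines the squares of $G$ whose class contains $i$.

By [ABP, Proposition 1.6], $Q_d$ has at most $(d+1)^{2^{d-1}}$ partitions into subcubes. Each square has two directions, so Shearer's inequality for a uniformly random semigaussoid gives $2\ln g'_n\le n\,2^{n-2}\ln n$. ∎

Inserting the sharp estimate of [GKW] into this proof gives $\ln g'_n\le M(\ln n-0.822\ldots+o(1))$. So subcube partitions alone do not give the second-order terms in Theorems 1 and 2.

An *isolated cube* of $G$ is a 3-face whose six squares belong to $G$ and touch no square of $G$ outside that face. A packing covering $b$ edges needs $b/4$ generators. The next lemma shows that the rest of a semigaussoid, apart from isolated cubes, needs fewer.

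**Lemma 6.** Let $G$ be a semigaussoid with no isolated square and no isolated cube, and suppose its squares cover $b$ edges. Then $G=\langle T\rangle$ for some $T$ with $|T|\le 3b/16$.

*Proof.* Call a block *small*, *medium* or *large* if its dimension is $1$, $2$ or at least $3$, respectively. These blocks partition the $b$ covered edges. The four squares incident with a medium block form a belt. We call its two pairs of opposite squares the *pairs* of the block.

*Construction.* Start with $T=\emptyset$. Process the large blocks in uniformly random order, and then the medium blocks in uniformly random order. Call a square *known* if it is incident with a block processed earlier.

* For a large block, choose one of its edges uniformly at random. Add to $T$ all unknown squares of $G$ through that edge.
* For a medium block, add to $T$ one square from each of its pairs in which both squares are unknown.

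By induction, once a block has been processed, all its incident squares lie in $\langle T\rangle$. For a medium block this holds because two squares from different pairs touch. Since no square is isolated, every square of $G$ is incident with a medium or large block. Hence $\langle T\rangle=G$.

It remains to distribute $\mathbb E|T|$ as charges so that a block of dimension $d$ receives at most $\frac3{16}2^d$.

*Squares added by large blocks.* Let $s$ be incident with a large block $C$ of dimension $d$, and let $C'$ be its other block. The probability that $s$ is added while $C$ is processed is $2^{-d}$ if $C'$ is large, and $2\cdot2^{-d}$ otherwise.

Charge $2^{-d}$ to $C$. If $C'$ is not large, charge the remaining $2^{-d}\le1/8$ to $C'$. If $C'$ is medium, record this charge on its pair containing $s$.

*Squares added by medium blocks.* Let $\{s_1,s_2\}$ be a pair of a medium block $C$, and let $C_1,C_2$ be the other blocks of $s_1,s_2$. The table gives the probability that this pair contributes a square while $C$ is processed, and how we charge it.

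| Case | $C_1$ and $C_2$ | Probability | Charge |
|---|---|---|---|
| (a) | at least one is large | $0$ | none |
| (b) | both small | $1$ | $1/3$ each to the pair, $C_1$ and $C_2$ |
| (c) | one small, one medium | $1/2$ | $1/3$ to the pair, $1/6$ to the small block |
| (d) | medium and distinct | $1/3$ | $1/3$ to the pair |
| (e) | medium and equal | $1/2$ | $1/2$ to the pair |

Only pairs in case (a) receive charges from large blocks, and each such pair receives at most $1/4$.

We claim that if one pair of $C$ is in case (e), then the other is in case (a). Let $F$ be the 3-face spanned by $C$. Name its directions $i,j,k$ so that $C$ has direction $i$ and $s_1,s_2$ have class $\{i,j\}$. In case (e), the block $C_1=C_2$ consists of the four edges of $F$ of direction $j$. Hence all six squares of $F$ are in $G$, and the four edges of $F$ of direction $k$ lie in a common block $C_3$. If $C_3$ were medium, then $F$ would be an isolated cube. So $C_3$ is large. Both squares of the other pair of $C$ are incident with $C_3$, which proves the claim.

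*Totals.* A small block is incident with only one square, so it receives at most $1/3<\frac3{16}\cdot2$. A medium block receives at most
$$\max\{\tfrac13+\tfrac13,\ \tfrac12+\tfrac14\}=\tfrac3{16}\cdot4 .$$
A large block receives $d2^{d-1}2^{-d}=d/2\le\frac3{16}2^d$. Thus $\mathbb E|T|\le3b/16$. ∎

## 3. Independent sets at fugacity $e/d$

For a graph $\Gamma$, let $Z_\Gamma(\lambda)=\sum_I\lambda^{|I|}$, where the sum is over the independent sets of $\Gamma$. We need an estimate at $\lambda=e/d$, which is asymptotically the uniqueness threshold of the $d$-regular tree. Our graphs will be close to $d$-regular only on average.

**Lemma 7.** Let $\Gamma$ be a bipartite graph on a finite vertex set $V$, in which any two distinct vertices have at most two common neighbours. Let $d\ge1$ be an integer and put $\Delta=\sum_{v\in V}|\deg v-d|$. Then
$$\ln Z_\Gamma(e/d)\le\frac32\cdot\frac{|V|}{d}+O\left(\Big(\frac{|V|}d\Big)^{2/3}\Big(\frac{|V|}{d^{3/2}}+\frac{\Delta}{d^2}\Big)^{1/3}\right).$$

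*Proof.* Assume $V\neq\emptyset$. Deleting an edge at a vertex of degree greater than $d$ does not decrease $Z_\Gamma$ and does not increase $\Delta$. So we may assume that all degrees are at most $d$. Put $\varepsilon=d^{-1/2}+\Delta/(d|V|)$. We must show that
$$\ln Z_\Gamma(e/d)\le\frac{|V|}{d}\Big(\frac32+O(\varepsilon^{1/3})\Big).\tag{1}$$

Fix $0<c<e$ and put $\lambda=c/d$. Choose an independent set $I$ with probability proportional to $\lambda^{|I|}$. Let $F_v$ be the indicator that no neighbour of $v$ is in $I$, and put
$$Y_v=\lambda\sum_{u\sim v}F_u,\qquad x_v=c\,e^{-Y_v}.$$
Both $Y_v$ and $x_v$ lie in $[0,e]$.

*Step 1: an approximate fixed-point equation.* Given the part of $I$ on one side of the bipartition, the vertices $u$ on the other side belong to $I$ independently, with probabilities $F_u\lambda/(1+\lambda)$. Conditioning on the part of $I$ on the side of $v$, we get
$$\mathbb E[F_v\mid\text{side of }v]=(1+\lambda)^{-Y_v/\lambda}=e^{-Y_v}+O(1/d).\tag{2}$$

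Now condition instead on the side not containing $v$. Applying (2) to the neighbours of $v$ shows that the conditional mean of $Y_v$ is $\frac1d\sum_{u\sim v}x_u+O(1/d)$.

Under this conditioning, $Y_v$ is a function of independent indicators, each of variance at most $\lambda$. The indicator of $v$ changes $Y_v$ by at most $\lambda d$. At most $d^2$ other indicators affect $Y_v$, and each changes it by at most $2\lambda$, by the assumption on common neighbours. By Efron–Stein, the conditional variance is at most $5\lambda^3d^2=O(1/d)$. Therefore
$$\mathbb E\Big|Y_v-\frac1d\sum_{u\sim v}x_u\Big|=O(d^{-1/2}).$$

Let $\Pi$ be the doubly stochastic matrix with $\Pi_{uv}=1/d$ for $u\sim v$, with $\Pi_{vv}=1-(\deg v)/d$, and with all other entries zero. Then
$$\frac1{|V|}\sum_v\mathbb E\,|Y_v-(\Pi x)_v|=O(\varepsilon).\tag{3}$$

*Step 2: contraction.* Let $w=w(c)\in(0,1)$ solve $we^w=c$. For a random vector $\xi$, write $\|\xi\|^2=|V|^{-1}\sum_v\mathbb E\xi_v^2$. Square roots of vectors are taken coordinatewise. Put $\theta=\|\sqrt Y-\sqrt w\|$.

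Since $(\sqrt a-\sqrt b)^2\le|a-b|$, equation (3) gives
$$\|\sqrt Y-\sqrt{\Pi x}\|=O(\sqrt\varepsilon).$$
The function $t\mapsto(\sqrt t-\sqrt w)^2$ is convex and $\Pi$ is doubly stochastic, so
$$\|\sqrt{\Pi x}-\sqrt w\|\le\|\sqrt x-\sqrt w\|.$$
The map $t\mapsto\sqrt c\,e^{-t^2/2}$ sends $\sqrt{Y_v}$ to $\sqrt{x_v}$, fixes $\sqrt w$, and has Lipschitz constant $\rho=\sqrt{c/e}<1$. Hence
$$\|\sqrt x-\sqrt w\|\le\rho\theta.$$
Together these give $\theta\le\rho\theta+O(\sqrt\varepsilon)$, so $\theta=O(\sqrt\varepsilon/(1-\rho))$.

*Step 3: integration.* The map $t\mapsto e^{-t^2}$ is 1-Lipschitz. So (2) gives
$$\frac1{|V|}\sum_v\mathbb EF_v\le e^{-w}+\theta+O(1/d)\le e^{-w}+O\Big(\frac{\sqrt\varepsilon}{1-\rho}\Big).$$
The left side is also at most $1$, and $\min(1,t)\le t^{2/3}$ for $t\ge0$. Since $\mathbb P(v\in I)\le\lambda\,\mathbb EF_v$, we obtain
$$\frac{\partial}{\partial c}\ln Z_\Gamma(c/d)=\frac{\mathbb E|I|}{c}\le\frac{|V|}d\left(e^{-w(c)}+O\Big(\varepsilon^{1/3}\big(1-\sqrt{c/e}\big)^{-2/3}\Big)\right).$$
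The function $(1-\sqrt{c/e})^{-2/3}$ is integrable on $(0,e)$. The substitution $c=we^w$ gives
$$\int_0^ee^{-w(c)}\,dc=\int_0^1(1+w)\,dw=\frac32 .$$
As $Z_\Gamma(0)=1$, this proves (1). ∎

## 4. Upper bounds for spread packings

From now on $n$ is sufficiently large. Put
$$\delta=n^{-1/40},\qquad K=\lceil n^{1/5}\rceil,\qquad z=e^5n^{-9/10}.$$
A packing $X$ is *spread* if every square of $Q_n$ is opposite to fewer than $K$ squares of $X$.

**Proposition 8.** The following hold uniformly for integers $0\le r\le M$.

(i) The number of spread sparse packings with $M-r$ squares is at most $z^r\exp\big(M(\ln n-\frac72+O(\delta))\big)$.

(ii) The number of spread packings with $M-r$ squares is at most $z^r\exp\big(M(\ln n-3+O(\delta))\big)$.

*Proof.* A packing with $M-r$ squares leaves a set $U$ of $4r$ edges uncovered. The number of choices for $U$ is
$$\binom{4M}{4r}\le\delta^{-4r}(1+\delta)^{4M}\le n^{r/10}e^{4\delta M}.\tag{4}$$
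Fix a set $U$ that occurs. Let $X$ be uniformly distributed on the packings of the type being counted whose uncovered set is $U$. Let $X_a$ be the set of squares of $X$ of class $a$.

*The exposure.* The *tags* are the $\binom n2$ classes together with the edges in $U$. For an edge $f$, let $\tau(f)$ be the class of the square of $X$ covering $f$, or $f$ itself if $f\in U$. Give each tag $t$ a uniform label $u_t\in[0,1]$, independently of the other labels and of $X$. For each class $a$, define
$$v_a=\max(u_a,\delta),\qquad d_a=\lceil nv_a^4\rceil\ge n^{9/10},$$
$$A_a=\{s\text{ of class }a:\ u_{\tau(f)}\le v_a\text{ for all four edges }f\text{ of }s\}.$$
Then $X_a\subseteq A_a$. Moreover, $A_a$ is determined by the labels and the sets $X_b$ with $u_b>u_a$. Since $\int_0^1\ln\max(u,\delta)\,du=\delta-1$, we have
$$\mathbb E\ln d_a=\ln n-4+O(\delta).\tag{5}$$

Let $s\notin X$ have class $a$. No edge of $s$ has tag $a$, because an edge lies in at most one square of each class. Two perpendicular edges of $s$ have different tags, because a common tag would have to be $a$. Two parallel edges of $s$ have the same tag only if they are covered by two opposite squares of $X$.

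Call $s$ *ordinary* if $s\notin X$ and its four edges have distinct tags. For an ordinary square of class $a$,
$$\mathbb P(s\in A_a\mid X,u_a)=v_a^4.\tag{6}$$

*Proof of (i).* Here every square outside $X$ is ordinary. Let $\Gamma_a$ be the graph on $A_a$ in which opposite squares are adjacent. It satisfies the hypotheses of Lemma 7, and $X_a$ is an independent set in it.

For fixed labels, expose the sets $X_a$ in decreasing order of $u_a$. Apply the chain rule, and bound each conditional entropy by the Gibbs inequality with weights $(e/d_a)^{|I|}$. Averaging over the labels gives
$$\mathbb H(X)\le\sum_a\mathbb E\Big[\,|X_a|\ln(d_a/e)+\ln Z_{\Gamma_a}(e/d_a)\Big].\tag{7}$$

Fix a class $a=\{i,j\}$. Write $\mathbb E'$ for expectation given $X$ and $u_a$, and put $W=2^{n-2}$ and $d=d_a$. Since $X$ is spread, double counting gives $(n-2)|X_a|\le KW$. So (6) yields
$$\frac{\mathbb E'|A_a|}{d}\le\frac{v_a^4W+|X_a|}{d}\le\frac Wn\big(1+O(n^{-7/10})\big).\tag{8}$$

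Next we control the degrees in $\Gamma_a$. For any square $s$ of class $a$, let
$$\nu(s)=\sum_{k\notin a}\mathbf 1[s^k\in A_a].$$
Fewer than $K$ of the squares $s^k$ lie in $X$, so $\mathbb E'\nu(s)=d+O(K)$.

We claim that any tag $t\ne a$ occurs on an edge of $s^k$ for at most $2K$ values of $k\notin a$. If $t\in U$, there is at most one such $k$. Otherwise we may assume that $t=\{i,l\}$ with $l\notin a$. An occurrence of $t$ then means that $[f,l]^k\in X$ for one of the two edges $f$ of $s$ of direction $i$. Unless $k=l$, the square $[f,l]^k$ is opposite to $[f,l]$. Since $X$ is spread, each $f$ accounts for at most $K$ values of $k$. This proves the claim.

Given $X$ and $u_a$, each summand of $\nu(s)$ depends on at most four labels. By the claim, it is independent of all but at most $8K$ summands. So the conditional variance of $\nu(s)$ is at most $8Kn$, and $\mathbb E'|\nu(s)-d|=O(n^{3/5})$.

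Put $\Delta=\sum_{s\in A_a}|\nu(s)-d|$. Extending this sum to all $W$ squares of class $a$ gives $\mathbb E'\Delta=O(Wn^{3/5})$. Together with (8) and $d\ge n^{9/10}$, this gives
$$\mathbb E'\Big[\frac{|A_a|}{d^{3/2}}+\frac\Delta{d^2}\Big]=O\Big(\frac Wn\,n^{-1/5}\Big).$$
Lemma 7, Hölder's inequality and (8) now yield
$$\mathbb E'\ln Z_{\Gamma_a}(e/d_a)\le\frac Wn\Big(\frac32+O(n^{-1/15})\Big).$$

We have $\binom n2W/n\le M$ and $\sum_a|X_a|=M-r$. Also, $d_a$ is independent of $X$. So (5) and (7) give
$$\mathbb H(X)\le(M-r)(\ln n-5)+\tfrac32M+O(\delta M)=M\big(\ln n-\tfrac72+O(\delta)\big)+r\ln(e^5/n).$$
Combining this with (4) proves (i).

*Proof of (ii).* There are at most $KM/2$ opposite pairs in $X$, and each pair has four squares touching both of its members. So at most $(2K+1)M$ squares of $Q_n$ fail to be ordinary. By (6),
$$\sum_a\mathbb E\frac{|A_a|}{d_a}\le M+(2K+1)Mn^{-9/10}=M\big(1+O(n^{-7/10})\big).$$
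Use the same exposure, but apply the Gibbs inequality to all subsets $I$ of $A_a$, with weights $d_a^{-|I|}$. Their total weight is at most $\exp(|A_a|/d_a)$. Hence
$$\mathbb H(X)\le\sum_a\mathbb E\Big[|X_a|\ln d_a+\frac{|A_a|}{d_a}\Big]\le(M-r)(\ln n-4)+M+O(\delta M).$$
Combining this with (4) proves (ii). ∎

## 5. Lower bounds

**Proposition 9.**

(i) There are at least $\exp\big(M(\ln n-\frac72-O(n^{-1/22}\ln n))\big)$ sparse packings.

(ii) There are at least $\exp\big(M(\ln n-3-O(n^{-1/22}\ln n))\big)$ packings.

We prove (i) first and obtain (ii) at the end of the section.

For an edge $f$, let $S(f)$ be the set of squares containing $f$. For a square $s$, let $S(s)$ be the set of squares opposite to $s$, and put
$$B(s)=S(s)\cup\bigcup_{f\text{ an edge of }s}S(f).$$
Thus $B(s)$ is the set of squares that lie in a common 3-face with $s$, including $s$ itself. The five sets in this union are disjoint, except that $s$ lies in all four sets $S(f)$. For a set $I$ of squares, write $B(I)=\bigcup_{s\in I}B(s)$.

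**Lemma 10.** Let $f$ be an edge and let $s,s',t$ be squares.

(a) If $t\notin S(f)$, then $|B(t)\cap S(f)|\le2$. If $t\ne s$, then $|B(t)\cap S(s)|\le2$.

(b) If $s,s'$ touch along $f$, then $|(B(s)\cap B(s'))\setminus S(f)|\le6$. If $s,s'$ are opposite, then $|B(s)\cap B(s')|\le6$.

*Proof.* If $t\notin S(f)$, then at most one 3-face contains both $t$ and $f$, and such a face has two squares through $f$. This proves the first part of (a). It also shows that every square counted in the first part of (b) lies in the 3-face spanned by $s$ and $s'$.

For the second part of (a), suppose first that $t$ and $s$ have the same class. Then the bound holds because $Q_{n-2}$ is bipartite and any two of its vertices have at most two common neighbours. Otherwise every member of $B(t)\cap S(s)$ shares an edge with $t$. These members are vertex-disjoint, so there are at most two.

Finally, let $s,s'$ be opposite and let $t\in B(s)\cap B(s')$. If $t$ has the same class as $s$, then $t\in\{s,s'\}$ by bipartiteness. Otherwise $t$ shares an edge with each of $s$ and $s'$. In both cases $t$ lies in the 3-face spanned by $s$ and $s'$. ∎

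Put
$$R=\lfloor n^{1/11}\rfloor,\qquad L=R-\lceil\sqrt R\,\rceil,\qquad\gamma=R^{-2}.$$
For $0\le r\le L$, define
$$q_r=\Big(1-\frac rR\Big)^4\Big(1-\frac1R\Big)^r,\quad\beta_r=nq_r(1+\gamma)^r,\quad\alpha_r=\frac{\beta_r}{1-r/R},\quad p_r=\frac1{R\beta_r}.$$
These parameters satisfy
$$\frac{n}{eR^2}\le\beta_r\le\alpha_r\le2n,\qquad p_r\alpha_r=\frac1{R-r}\le R^{-1/2}.\tag{9}$$

Call a set $A$ of squares *$r$-bounded* if $|S(f)\cap A|\le\alpha_r$ for every edge $f$, and $|S(s)\cap A|\le\beta_r$ for every $s\in A$. The set of all squares is $0$-bounded.

**Lemma 11.** Let $r<L$ and let $A$ be $r$-bounded. There is a random pair $(I,A')$ of subsets of $A$ with the following properties.

* In every outcome, $I$ is a sparse packing, $A'\cap B(I)=\emptyset$, and $A'$ is $(r+1)$-bounded.
* $\mathbb E|A'|\ge(1-\gamma)(q_{r+1}/q_r)|A|$.
* $\mathbb H(I)\ge p_r|A|\big(\ln(e/p_r)-O(R^{-1/2}\ln n)\big)$.

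*Proof.* Write $p,\alpha,\beta$ for $p_r,\alpha_r,\beta_r$. Put $x=1-p\alpha$ and $y=1-p\beta$. The definitions give
$$q_{r+1}=x^4yq_r,\qquad\alpha_{r+1}=(1+\gamma)x^3y\alpha,\qquad\beta_{r+1}=(1+\gamma)x^4y\beta.$$

Make the following random choices independently.

* Put each square of $A$ into a set $P$ with probability $p$.
* Leave each edge $f$ *unmarked* with probability $x(1-p)^{-|S(f)\cap A|}$, and mark it otherwise.
* Leave each square $s\in A$ *unmarked* with probability $y(1-p)^{-|S(s)\cap A|}$, and mark it otherwise.

The last two probabilities are at most $1$, since $A$ is $r$-bounded and $(1-p)^k\ge1-kp$.

A square $s\in A$ *survives* if $P\cap B(s)=\emptyset$ and neither $s$ nor any of its edges is marked. This has probability exactly $x^4y(1-p)^{-3}$.

Let $A'$ consist of the survivors $s$ such that $S(s)$ contains at most $\beta_{r+1}$ survivors and, for each edge $f$ of $s$, the set $S(f)$ contains at most $\alpha_{r+1}$ survivors. Let
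$$I=\{s\in P:P\cap B(s)=\{s\}\}.$$
The first property holds by construction.

*The size of $A'$.* Condition on the survival of $s$. This fixes some of the independent choices and leaves the others independent, with their original distributions.

By Lemma 10(b), a square of $A$ touching $s$ now survives with probability at most $x^3y(1-p)^{-9}$. A square of $A$ opposite to $s$ survives with probability at most $x^4y(1-p)^{-9}$. Since $p\beta\le p\alpha\le1$, the conditional expected number of survivors is at most $x^3y\alpha+O(1)$ in each of the four sets $S(f)$. It is at most $x^4y\beta+O(1)$ in $S(s)$.

Each of these five counts depends on at most $5\alpha^2$ of the choices for $P$ and on at most $5\alpha$ marks. By Lemma 10(a), an unfixed choice for $P$ changes the count by at most $2$. An unfixed mark changes it by at most $1$. By Efron–Stein, the conditional variance is $O(p\alpha^2+\alpha)=O(n)$.

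By (9), each threshold in the definition of $A'$ exceeds the corresponding conditional mean by at least $\gamma\beta/2=\Omega(n/R^4)$. By Chebyshev's inequality, the conditional probability that $s\notin A'$ is $O(R^8/n)=O(R^{-3})$, which is less than $\gamma$. So $\mathbb P(s\in A')\ge(1-\gamma)x^4y$, as required.

*The entropy of $I$.* Let $h$ be the binary entropy function. It satisfies
$$t\big(\ln(e/t)-t\big)\le h(t)\le t\ln(e/t).$$
Each square of $A$ lies in $P\setminus I$ with probability at most $5\alpha p^2\le5pR^{-1/2}<1/2$. By subadditivity,
$$\mathbb H(I)\ge\mathbb H(P)-\mathbb H(P\setminus I)\ge|A|\big(h(p)-h(5pR^{-1/2})\big).$$
Since $1/(2Rn)\le p\le eR/n$, the third property follows. ∎

*Proof of Proposition 9.* (i) Let $N_k(A)$ be the number of $k$-tuples of pairwise disjoint subsets of $A$ whose union is a sparse packing. Then $N_0(A)=1$, the function $N_k$ is monotone in $A$, and
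$$N_k(A)=\sum_{J}N_{k-1}(A\setminus B(J)),$$
where $J$ ranges over the sparse packings contained in $A$. For the pair $(I,A')$ of Lemma 11, the Gibbs inequality therefore gives
$$\ln N_k(A)\ge\mathbb H(I)+\mathbb E\ln N_{k-1}(A').\tag{10}$$

Let $A_0$ be the set of all squares, and obtain $A_{r+1}$ from $A_r$ by Lemma 11. Then $\mathbb E|A_r|\ge(1-\gamma)^rq_r(n-1)M$, so
$$p_r\,\mathbb E|A_r|\ge\frac MR\Big(1-\frac1n\Big)\Big(\frac{1-\gamma}{1+\gamma}\Big)^r\ge\frac MR\Big(1-\frac3R\Big).$$
Also $e/p_r\ge eRnq_r\ge n/R$. Iterating (10) gives
$$\ln N_L(A_0)\ge\frac MR\Big(1-\frac3R\Big)\sum_{r<L}\Big(\ln(eRnq_r)-O(R^{-1/2}\ln n)\Big).$$
Moreover,
$$\frac1R\sum_{r<L}\ln q_r\ge4\int_0^1\ln(1-t)\,dt+\frac{R-1}2\ln\Big(1-\frac1R\Big)\ge-4-\frac12 .\tag{11}$$
Since $L/R=1-O(R^{-1/2})$, we conclude that
$$\ln N_L(A_0)\ge M\Big(\ln R+\ln n-\frac72-O(R^{-1/2}\ln n)\Big).$$
A sparse packing has at most $M$ squares, so it is the union of at most $L^M\le R^M$ of the tuples. This proves (i).

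(ii) Repeat the argument with "packing" in place of "sparse packing" and with three changes:

* set $S(s)=\emptyset$ for every square $s$;
* set $y=1$;
* omit the factor $(1-1/R)^r$ from $q_r$.

Now $B(s)$ consists of $s$ and the squares touching it, and squares are never marked. Lemma 10 still holds, because its sets have only shrunk. The bounds (9) and the three parameter identities in the proof of Lemma 11 also still hold, so that proof applies as written. The term $-\frac12$ disappears from (11), which replaces $\frac72$ by $3$. ∎

## 6. Proofs of the theorems

Put $\kappa=7/2$ when counting gaussoids, and $\kappa=3$ when counting semigaussoids. By Proposition 9, the number of these objects is at least
$$\exp\big(M(\ln n-\kappa-O(\delta))\big).\tag{12}$$
We now prove the matching upper bound.

*Encoding.* Let $G$ be a semigaussoid, and let $\mathcal F$ be its set of isolated cubes. Remove from $G$ the isolated squares and the squares of the isolated cubes, and call the remainder $G_0$.

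We have removed whole connected components of the touching relation on $G$, and every belt is connected under that relation. So $G_0$ is a semigaussoid with no isolated square and no isolated cube. By Lemma 6, $G_0=\langle T\rangle$ for a set $T$ such that $G_0$ covers at least $\frac{16}3|T|$ edges.

Call a set of $K$ squares a *cluster* if they are all opposite to one square of $Q_n$. Starting from the set of isolated squares of $G$, remove clusters one at a time for as long as possible. Let $\mathcal C$ be the set of removed clusters, and let $X$ be what remains. Then $X$ is a spread packing. If $G$ is a gaussoid, then $X$ is also sparse, because two opposite squares of a gaussoid lie in a belt contained in it and so are not isolated.

The quadruple $(X,T,\mathcal F,\mathcal C)$ determines $G$. Fix one such quadruple for each $G$, and put $r(G)=M-|X|$. The set $G_0$, the individual isolated squares and the individual isolated cubes cover pairwise disjoint sets of edges. There are $4M$ edges in total, so
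$$r(G)\ge\omega:=\tfrac43|T|+3|\mathcal F|+K|\mathcal C|.$$

*Counting.* Fix an integer $r_0\ge0$. Since $2z<1$,
$$\sum_{r\ge\max(r_0,\omega)}z^r\le(2z)^\omega\sum_{r\ge r_0}2^{-r}=2^{1-r_0}(2z)^\omega.$$
By Proposition 8, the number of objects $G$ with $r(G)\ge r_0$ is therefore at most
$$2^{1-r_0}\exp\big(M(\ln n-\kappa+O(\delta))\big)\sum_{T,\mathcal F,\mathcal C}(2z)^\omega .$$

There are at most $nM$ squares, at most $n^2M$ three-dimensional faces, and at most $nM\binom nK$ clusters. Summing over arbitrary sets of these gives
$$\ln\sum_{T,\mathcal F,\mathcal C}(2z)^\omega\le nM(2z)^{4/3}+n^2M(2z)^3+nM\Big(\frac{2enz}K\Big)^K=O(n^{-1/5}M).$$
Here we used $z=O(n^{-9/10})$ and $nz/K=O(n^{-1/10})$. Thus, uniformly in $r_0$,
$$\#\{G:r(G)\ge r_0\}\le2^{-r_0}\exp\big(M(\ln n-\kappa+O(\delta))\big).\tag{13}$$

*Theorems 1 and 2.* Taking $r_0=0$ in (13) matches the lower bound (12). For gaussoids that lower bound counts only sparse packings. So the formula of Theorem 1 holds for every class that lies between the sparse packings and all gaussoids. The explicit bound in Theorem 2 is Proposition 5. ∎

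*Theorem 3.* Take $r_0=\lceil C\delta M\rceil$ with $C$ a sufficiently large constant. Dividing (13) by (12) shows that at most a fraction $e^{-\delta M}$ of the objects have $r(G)\ge r_0$. Every other $G$ has at least $|X|=M-r(G)\ge(1-C\delta)M$ isolated squares. ∎
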